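\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\sumint}{\sum\!\!\!\!\!\!\!\!\int\;}

\begin{document}

\title[The entropy of the ${\cal N}=4$ plasma]{The entropy of the ${\cal N}=4$ plasma: logarithms at orders $\lambda^3$ and $\lambda^{7/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I calculate the terms of order $\lambda^3\ln\lambda$ and $\lambda^{7/2}\ln\lambda$ in the entropy of hot ${\cal N}=4$ supersymmetric Yang-Mills theory, whose weak coupling expansion was known up to order $\lambda^{5/2}$. The main step is a closed formula for the four-loop vacuum divergence of Yang-Mills theory reduced from any dimension to three.
\end{abstract}

\section{From the free gas to the ``magnetic barrier''}

To judge whether a plasma is weakly or strongly coupled, it helps to have a theory in which both limits can be calculated. The ${\cal N}=4$ supersymmetric Yang-Mills (SYM) theory is the standard example. For the gauge group SU($N$), at large $N$ and large 't~Hooft coupling $\lambda$, its entropy is \cite{GKT}
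\begin{equation}
\frac{S}{S_0}=\frac34+\frac{45}{32}\zeta(3)\lambda^{-3/2}+\cdots,
\end{equation}
with $S_0$ the entropy of the free gas. (I normalize $g$ as in QCD, so that $\lambda=g^2N$.) Blaizot has pointed out that, where QCD is nearly conformal, its entropy lies about midway between the two limits, and so does not single out strong coupling \cite{Blaizot} (see also \cite{BIKR}). Making such a comparison quantitative requires knowing how $S/S_0$ departs from unity.

In terms of $x=\lambda/\pi^2$, the weak coupling expansion has the form
\begin{eqnarray}\label{series}
\frac{S}{S_0}&=&1-\frac32x+(3+\sqrt2)x^{3/2}+\Big(\frac32\ln x+c_4\Big)x^2+c_5x^{5/2}\nonumber\\
&&+(\ell_6\ln x+c_6)x^3+(\ell_7\ln x+c_7)x^{7/2}+\cdots.
\end{eqnarray}
The first two corrections go back to \cite{FT,VM,KR,NT}. The order $x^2$ was calculated in \cite{DST,ADST}, and the order $x^{5/2}$ recently by Carrington, Kunstatter and Tantary \cite{CKT}. The ${\cal N}=1$ and ${\cal N}=2$ theories have been treated to the same order \cite{TD}. These calculations stop where the unscreened magnetic modes make $c_6$ non perturbative \cite{Linde}. The logarithms, however, remain calculable. For QCD, the $g^6\ln g$ term was obtained by Kajantie, Laine, Rummukainen and Schr\"oder \cite{KLRS1,KLRS2}, and the order $g^6$ of the pure gauge theory has now been completed \cite{full,Chala}. The corresponding logarithm in SYM involves four-loop graphs with seven interacting scalar fields, and to my knowledge it has not been calculated.

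I shall show that, for any $N$,
\begin{eqnarray}
\ell_6&=&-\frac{2795}{1024}+\frac{12445}{65536}\pi^2-\frac18\ln2\simeq-0.9419,\label{l6}\\
\ell_7&=&-\frac{15}{4}\ln2+\frac{3}{512}\Big(6+\frac1{\sqrt2}\Big)\Big(\frac{43}{96}-\frac{157}{6144}\pi^2\Big)\simeq-2.592.\label{l7}
\end{eqnarray}
The term $\ell_6$ is the last one before the magnetic barrier, and $\ell_7$ lies beyond it. The framework is that of \cite{BN,KLRS1}. What makes the calculation possible by hand is that the four-loop integrand of Navarrete and Schr\"oder \cite{NS}, derived for the hard gluons of QCD, also controls the dependence of the three-dimensional theory on the number of scalars. This is the subject of section~2. The supersymmetric plasma is treated in section~3.

\section{How does the four-loop logarithm depend on the number of scalars?}

The dependence is a cubic polynomial, of which two values are known. We shall see that it has a double zero, so that these two values determine it. Its leading coefficient can be calculated separately, and this provides a test.

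\subsection{Scales and logarithms}

Once the modes of momentum $\sim T$ are integrated out, the static fields are described at leading order by \cite{NT,ADST}
\begin{equation}\label{L}
{\cal L}=\frac14F^a_{MN}F^a_{MN}+\frac12\sum_{i=1}^nm_i^2\phi_i^a\phi_i^a .
\end{equation}
The gauge field has coupling $g_E$ and $D=3+n$ components, but it depends on three coordinates only. Its $n$ extra components are the scalars $\phi_i$. I shall label the theory by its number of polarizations,
\begin{equation}
\nu=D-2=n+1 .
\end{equation}
The purely magnetic theory has $\nu=1$, and the electrostatic theory of QCD has $\nu=2$. For ${\cal N}=4$ SYM, $\nu=8$: the scalars are $A_0$, with mass $m_E$, and six fields $\Phi_I$, with mass $m_S$.

The theory (\ref{L}) is super-renormalizable, and its ultraviolet divergences are polynomials in $g_E^2$ and $m_i^2$. In $d=3-2\epsilon$ dimensions, and with $d_A=N^2-1$, those of its pressure are
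\begin{equation}\label{poles}
-\frac{d_Ag_E^2N}{(4\pi)^2}\frac{1}{4\epsilon}\sum_im_i^2+\frac{d_A(g_E^2N)^3}{(4\pi)^4}\frac{\alpha(\nu)}{\epsilon}.
\end{equation}
The first term is the known two-loop divergence \cite{BN,ADST}. The second defines $\alpha(\nu)$. There is no double pole because, as shown below, the masses are not renormalized. The known values are \cite{KLRS1,KLRS2}
\begin{equation}\label{known}
\alpha(1)=\frac{43}{96}-\frac{157}{6144}\pi^2,\qquad
\alpha(2)-\alpha(1)=\frac{43}{32}-\frac{491}{6144}\pi^2,
\end{equation}
which these references call $\alpha_{\rm G}$ and $\alpha_{\rm M}$.

At $l$ loops a pole $1/\epsilon$ comes with $2l\ln\mu$. If the factorization scale $\mu$ is of order $T$, the hard modes contribute a power series in $\lambda$, and all logarithms of $\lambda$ arise in the effective theory. Between $T$ and $m\sim\sqrt\lambda\,T$ all the fields in (\ref{L}) are active. Below $m$ only the magnetic theory remains, with a coupling $g_M\simeq g_E$ and the single scale $g_M^2N\sim\lambda T$. The logarithmic part of the pressure is therefore \cite{KLRS1}
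\begin{equation}\label{logs}
\fl \frac{p_{\rm log}}{d_AT}=-\frac{g_E^2N}{(4\pi)^2}\sum_im_i^2\,\ln\frac Tm
+\frac{8N^3}{(4\pi)^4}\left[\alpha(\nu)g_E^6\ln\frac Tm+\alpha(1)g_M^6\ln\frac{m}{g_M^2N}\right].
\end{equation}
Each logarithm equals $-\frac12\ln x$, up to a constant. Corrections to the quartic couplings enter at order $\lambda^3$ only through products of one-loop tadpoles, which have no logarithm. Operators of higher dimension first contribute at order $\lambda^{7/2}$, through one-loop graphs, again without a logarithm. To obtain $\ell_6$ we thus need $\alpha(8)$, and $g_E^2\sum m_i^2$ at next-to-leading order.

\subsection{The absence of mass renormalization}

Consider a constant background in the Cartan subalgebra, in the background Feynman gauge \cite{Abbott}. Its only effect is to shift the momentum of a field of color $a$ by a $D$-vector $q_a$, which is conserved at the vertices. After the color sum, the numerator of a two-loop sunset graph is a symmetric quadratic form in three momenta that add up to zero. It is then a multiple of $P_1^2+P_2^2+P_3^2$, and each term cancels a propagator.

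The quartic, cubic and ghost graphs thus reduce to the same product of one-loop integrals. Their weights are those found without a background \cite{ADST}, namely $D(D-1)/4$, $-3(D-1)/4$ and $1/4$, and they add up to $\nu^2/4$. At $m_i=0$ the two-loop potential is
\begin{equation}\label{V2}
\fl V_2=\frac{\nu^2}{4}g_E^2\sum_{abc}|f^{abc}|^2J(q_a)J(q_b),\qquad J(q)=\int_P\frac{1}{(P+q)^2}.
\end{equation}
This has no pole at $d=3$. The mass counterterm arises at two loops only, and depends neither on the gauge nor on the masses. It therefore vanishes for every $n$, in agreement with the result of \cite{TD}. A momentum independent pole in the gluon self-energy is excluded by gauge invariance, and one in the ghost self-energy by the derivative coupling of the ghost.

\subsection{The role of the number of polarizations}

Navarrete and Schr\"oder have reduced the sum $p^{(4)}$ of the massless four-loop graphs for the Yang-Mills pressure to 21 scalar integrals (\cite{NS}, sections 3.3 and 4). With $\delta+1$ the trace of the metric, their result reads
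\begin{eqnarray}\label{NS}
\fl -\frac{72\,p^{(4)}}{d_A(g^2N)^3}=(1939-852\delta+63\delta^2+2\delta^3)I_6+6(281-180\delta+39\delta^2+4\delta^3)I_9\nonumber\\
+18(41-19\delta+2\delta^2)Y-18(119-49\delta+2\delta^2)I_{14}+(\delta-1)^2[\cdots].
\end{eqnarray}
Here $Y=I_7-4I_8+I_{17}$, and the bracket contains the other fifteen integrals, with coefficients polynomial in $\delta$. To specify the six that are displayed, I use the loop momenta $(a,b,c,e)$, equal to $(K_1,K_4,K_2,K_1-K_3)$ in \cite{NS}, and set
\begin{equation}
\fl s_1=(a-b)^2,\quad s_2=(b-c)^2,\quad s_3=(c-e)^2,\quad s_4=(e-a)^2 .
\end{equation}
Up to changes of variables, the integrands have the common denominator $Q=a^2b^2c^2e^2s_1s_2s_3s_4$, and the numerators
\begin{eqnarray}\label{nums}
&&I_6:\ b^2e^2,\qquad I_7:\ s_1s_3,\qquad I_8:\ a^2b^2,\qquad I_9:\ e^2s_3,\nonumber\\
&&I_{14}:\ (e^2)^2,\qquad I_{17}:\ (a-c)^2(a-b-e)^2 .
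\end{eqnarray}

Equation (\ref{NS}) was obtained at the level of the integrand, by cancelling common factors and making linear changes of loop momenta with unit Jacobian. No integration by parts was used, and $\delta$ enters only through the trace of the metric. The equation therefore remains true when the vector indices take $D$ values while the momenta span $d$ dimensions. It then describes the massless graphs of (\ref{L}), with $\delta=\nu+1$.

These graphs have no scale, so their ultraviolet divergence has to be isolated. For a scalar integrand $I$, put a mass in each denominator and subtract the poles of the two-loop sub-integrations. (One-loop and three-loop integrals have no overall pole at $d=3$.) Write the remaining simple pole as $\rho(I)/[8(4\pi)^4\epsilon]$. This is the overall divergence defined by the $R$ operation, and it is independent of the infrared regulator \cite{CK,HR}. When there are no subdivergences, $\rho(I)$ is the coefficient of $(4\pi)^{-4}\ln\Lambda$, with $\Lambda$ a cutoff.

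The quantity $\rho$ is linear in $I$ and invariant under changes of loop momenta. It is also unaffected by the cancellation of a common factor, because $k^2/(k^2+m^2)$ differs from 1 by a term that makes the integral overall convergent. Finally, it vanishes when $I$ contains a one-loop factor, since that factor is proportional to an odd power of a regulator mass that can be chosen freely.

In the sum of all graphs, power counting allows only self-energies as divergent two-loop subgraphs. The subtractions then add up to two-loop vacuum graphs with an insertion of the mass poles, which vanish by section~2.2. Taking a pole part does not in general commute with contracting indices \cite{HR}. Here the order only decides whether a vanishing pole is multiplied by $d$ or by 3.

We may thus obtain $8\alpha$ by applying $\rho$ to (\ref{NS}). On substituting $\delta=\nu+1$, one finds that the terms of order $\nu^0$ and $\nu^1$ contain the same combination of integrals:
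\begin{eqnarray}
\alpha(\nu)=-\frac{8-5\nu}{32}\,\rho(X)+\nu^2(A+B\nu),\label{structure}\\
X=8I_6+6I_9+3Y-9I_{14},\label{X}
\end{eqnarray}
where $A$ and $B$ are constants. There is no term in $\nu^4$, because a four-loop graph with four closed flavor loops is a product of one-loop integrals.

\subsection{A vanishing combination}

I now evaluate $\rho(X)$. The integral $I_9$ has a one-loop factor, so $\rho(I_9)=0$. For $Y$, use
\begin{equation}
(a-b-e)^2=s_1+s_4-(b-e)^2-a^2+b^2+e^2,
\end{equation}
and average over $a\leftrightarrow c$ and $b\leftrightarrow e$. The numerator becomes
\begin{eqnarray}\label{NY}
{\cal Y}&=&(a-c)^2\Big[\frac12\sum_ks_k-(b-e)^2-\frac{a^2+c^2}{2}+b^2+e^2\Big]\nonumber\\
&&+\frac{s_1s_3+s_2s_4}{2}-(a^2+c^2)(b^2+e^2).
\end{eqnarray}
The only two-loop regions of logarithmic degree are $c,e\gg a,b$ and its three images under these symmetries. In that region ${\cal Y}\to c^2s_3/2$, so that ${\cal Y}/Q\to1/[2a^2b^2s_1c^2(e^2)^2]$. The integrals over $c$ and $e$ factorize, and that over $e$ vanishes for every $d$. Hence there is no subdivergent pole. Provided that $b$ and $e$ are integrated first, there is no finite remainder of the form $\epsilon/\epsilon$ either. The same holds for $I_{14}$, whose integrand tends to $1/[a^2b^2s_1(c^2)^2s_3]$. We can therefore set $d=3$, and discard power divergences as dimensional regularization prescribes.

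The overall scale gives the factor $\ln\Lambda$. Fix it by taking $|a|=1$, and let $|c|=y$ and $|a-c|=z$. The basic one-loop integrals are
\begin{equation}
\int_b\frac{1}{b^2(b-k)^2}=\frac1{8|k|},\qquad \int_b\frac1{b^2s_1s_2}=\frac1{8yz}.
\end{equation}
Denote by $\langle\cdots\rangle$ the normalized average over $b$ and $e$ with the weights $1/(b^2s_1s_2)$ and $1/(e^2s_3s_4)$. Then
\begin{eqnarray}
\fl \langle b^2\rangle=\langle e^2\rangle=y,\qquad\langle s_1\rangle=\langle s_4\rangle=z,\qquad\langle s_2\rangle=\langle s_3\rangle=yz,\qquad\langle(e^2)^2\rangle=y\,a\cdot c,\nonumber\\
\fl \langle b\rangle=\langle e\rangle=\frac{ya+c}{1+y+z},\qquad\langle(b-e)^2\rangle=\frac{4yz}{1+y+z}.
\end{eqnarray}
The vector average follows from its projections on $a$ and $c$. The remaining measure is $|a|yz\,\rmd|a|\,\rmd y\,\rmd z/(8\pi^4)$. For a numerator ${\cal M}$ symmetric under $a\leftrightarrow c$ this gives
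\begin{equation}
\rho=\int_0^1\frac{\rmd y}{y^3}\int_{1-y}^{1+y}\frac{\rmd z}{z}\,\langle{\cal M}\rangle .
\end{equation}
With $w(y)=\ln[(1+y)/(1-y)]$, one gets
\begin{equation}\label{rho614}
\fl \rho(I_6)=\int_0^1\rmd y\,\frac{w}{y}=\frac{\pi^2}{4},\qquad
\rho(I_{14})=\int_0^1\rmd y\,\frac{(1+y^2)w-2y}{2y^2}=1 .
\end{equation}
For $Y$ we have
\begin{equation}
\fl \langle{\cal Y}\rangle=z^3\Big(1+y-\frac{4y}{1+y+z}\Big)+z^2\Big(3y-\frac{1+y^2}{2}\Big)-2y(1+y^2),
\end{equation}
and the integration over $z$ leaves
\begin{eqnarray}\label{rhoY}
\fl \rho(Y)=\int_0^1\rmd y\left[\frac1{y^2}+\frac{23+2y}{3}-4\,\frac{(1+y)^2\ln(1+y)-y}{y^2}-2\,\frac{(1+y^2)w-2y}{y^2}\right]\nonumber\\
=-1+8-\frac{2\pi^2}{3}-4=3-\frac{2\pi^2}{3}.
\end{eqnarray}
Altogether, $\rho(X)=2\pi^2+(9-2\pi^2)-9=0$.

Thus $\alpha(\nu)$ has a double zero at $\nu=0$. The two values (\ref{known}) then fix $A$ and $B$, and we arrive at
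\begin{equation}\label{alpha}
\alpha(\nu)=\nu^2\left[\frac{43}{96}-\frac{152+5\nu}{6144}\,\pi^2\right],\qquad\alpha(8)=\frac{86}{3}-2\pi^2 .
\end{equation}

\subsection{The limit of many scalars}

The coefficient $B$ can be found without using (\ref{known}) or (\ref{NS}). A four-loop graph with three flavor loops either has a one-loop factor or is a ring of three scalar bubbles. The ring contributes $-\frac16\int_k\Tr\,U(k)^3$ to the pressure, where $U$ is one bubble together with one link.

If the links are gluons, $U=ng_E^2N/(32k)$ for each of the $2d_A$ transverse modes. If they are quartic vertices, $U=ng_E^2K/(8k)$, where $K=-T^e\otimes T^e$ acts on symmetric pairs of color indices and the $T^e$ are the adjoint generators. The two channels do not mix. From $\Tr\,T^aT^bT^c=\rmi Nf^{abc}/2$ and $\Tr\,T^aT^bT^cT^aT^bT^c=0$ one gets $\Tr K^3=d_AN^3/8$. Hence
\begin{equation}
\frac{8B}{(4\pi)^4}=-\frac16\,\frac1{2\pi^2}\left(\frac2{32^3}+\frac1{8^4}\right),\qquad B=-\frac{5\pi^2}{6144},
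\end{equation}
in agreement with (\ref{alpha}). Equivalently, this value of $B$, together with $\rho(X)=0$ and $\alpha(1)$, reproduces both the $43/32$ and the $491/6144$ of the four-loop calculation in \cite{KLRS2}.

\section{Hard modes and the entropy of the supersymmetric plasma}

It remains to express the parameters of (\ref{L}) in terms of $\lambda$ and $T$. Following \cite{VM,DST}, I regard the four-dimensional theory as ${\cal N}=1$ SYM in $D$ dimensions, with $\nu$ bosonic and $\nu$ fermionic polarizations, and keep $D$ fixed when $d=3-2\epsilon$. This scheme adds $2\epsilon$ scalars to (\ref{L}). Since only simple poles occur, they can affect the constants in (\ref{series}) but not $\ell_6$ or $\ell_7$.

\subsection{Thermal masses and the effective coupling}

Let $b_s$ and $f_s$ be the bosonic and fermionic sum-integrals of $1/(P^2)^s$, and let $\Delta_s=b_s-f_s$. One has $f_s=(2^{2s-d}-1)b_s$, $b_1=T^2/12+O(\epsilon)$ and $(4\pi)^2b_2=1/\epsilon+2L+O(\epsilon)$, where $L=\ln(\mu\rme^{\gamma}/4\pi T)$. Both differences are finite:
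\begin{equation}
\Delta_1=\frac{T^2}{8},\qquad\lambda\Delta_2=-\frac x4\ln2 .
\end{equation}

In the background Feynman gauge, the one-loop action of the hard modes, through operators of dimension four, is
\begin{equation}\label{Gamma}
\fl \Gamma_1=\frac\nu2(\Tr_b-\Tr_f)\ln(-D_MD_M)+\frac{z_S}{4}\int F^a_{MN}F^a_{MN},\qquad z_S=\lambda\Big(\frac\nu2f_2-4b_2\Big).
\end{equation}
The second term comes from the spin couplings, taken at second order. The determinant is expanded with the help of $\sumint P_0^2/(P^2)^{s+1}=(1-d/2s)\sumint 1/(P^2)^s$. The kinetic terms of $\Phi_I$, $A_i$ and $A_0$ are then multiplied by $1+z_S$, $1+z_T$ and $1+z_E$, with
\begin{equation}
z_T=z_S+\frac{\nu}{6}\lambda\Delta_2,\qquad z_E=z_S+\frac{\nu(4-d)}{6}\lambda\Delta_2 .
\end{equation}
The one-loop squared masses are $\nu\lambda\Delta_1$ for $\Phi_I$ and $(d-1)\nu\lambda\Delta_1$ for $A_0$.

At two loops only a constant background is needed, and the argument of section~2.2 applies. The fermion graph factorizes in the same way, and completes the square. The potential is (\ref{V2}), with $g_E\to g$ and with $J(q)$ replaced by the difference of the bosonic and fermionic sum-integrals. To second order in $q$, this difference is $\Delta_1-q^2\Delta_2$ for a scalar background and $\Delta_1-(d-3)q^2\Delta_2$ for an $A_0$ background. Using $\sum_{bc}|f^{abc}|^2=N$ and $\sum_aq_a^2=\lambda\phi^a\phi^a$, and normalizing the fields, one obtains
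\begin{eqnarray}\label{match}
m_S^2=\nu\lambda\Delta_1\,[1-z_S-\nu\lambda\Delta_2],\qquad g_E^2N=\lambda T(1-z_T),\nonumber\\
m_E^2=\nu\lambda\Delta_1\,[(d-1)(1-z_E)-(d-3)\nu\lambda\Delta_2],
\end{eqnarray}
in terms of the bare coupling.

These formulae contain known results as special cases. Without fermions, and with $\nu=d-1$, the renormalized relative corrections to $m_E^2$ and $g_E^2$ are $(22L+5)/3$ and $(22L+1)/3$, in units of $\lambda/(4\pi)^2$. These are the pure gauge values \cite{BN,LS}. With fermions and $\nu=2$, both corrections equal $6L-\frac83\ln2$. This is the QCD result for one adjoint Majorana fermion, after the usual shift of $1/3$ between the couplings of the two schemes. (The masses of the ${\cal N}=2$ theory have been calculated in \cite{TD}.) For $\nu=8$, $z_S=-4\lambda\Delta_2$ is finite, and
\begin{equation}\label{params}
\fl m_S^2=\lambda T^2(1+x\ln2),\qquad \frac{m_E^2}{2\lambda T^2}=\frac{g_E^2N}{\lambda T}=1-\frac23x\ln2 .
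\end{equation}

\subsection{The logarithm at order $\lambda^3$}

From (\ref{params}),
\begin{equation}
g_E^2N(m_E^2+6m_S^2)=8\lambda^2T^3\Big(1-\frac{x}{12}\ln2\Big).
\end{equation}
Because the theory is conformal, $S/S_0=p/p_0$, with $p_0=d_A\pi^2T^4/6$. Equation (\ref{logs}) gives
\begin{equation}\label{assembled}
\frac{p_{\rm log}}{p_0}=\frac32x^2\ln x\,\Big(1-\frac{x}{12}\ln2\Big)-\frac3{32}\,[\alpha(8)+\alpha(1)]\,x^3\ln x .
\end{equation}
The first term reproduces the known $x^2\ln x$. Inserting (\ref{alpha}), we obtain the coefficient (\ref{l6}).

The same formulae apply to the pressure of the pure ${\cal N}=2$ theory, for which $\nu=4$ and $p_0=d_A\pi^2T^4/12$. With $x$ the running coupling at the scale $\mu$, the coefficient of $x^3\ln x$ in $p/p_0$ is
\begin{equation}
\frac38L-\frac3{16}\ln2-\frac{731}{512}+\frac{2909}{32768}\pi^2 .
\end{equation}

\subsection{The logarithm at order $\lambda^{7/2}$}

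The vacuum divergences of the effective theory contain only integer powers of $\lambda$. A logarithm at order $\lambda^{7/2}$ must therefore come either from the correction to $g_M$ in (\ref{logs}), or from the running of the masses in the one-loop pressure $d_AT\sum m_i^3/12\pi$.

The first effect is simple. At one loop each scalar contributes to $g_M^2$ as $A_0$ does in QCD \cite{LS}, so that
\begin{equation}
\frac{g_M^2}{g_E^2}=1-\frac{g_E^2N}{48\pi}\sum_i\frac1{m_i}=1-\frac{\sqrt x}{48}\Big(6+\frac1{\sqrt2}\Big).
\end{equation}
The cube of this ratio multiplies $\alpha(1)$ in (\ref{assembled}), which gives the second term of (\ref{l7}).

The masses run because the hard modes move the quartic couplings away from the form (\ref{L}). In the determinant in (\ref{Gamma}), the terms $A_0^4$ and $A_0^2\Phi^2$ are proportional to $(d-3)\Delta_2$ and vanish. The term $\Phi^4$ is $-\frac\nu4g^4\Delta_2\Tr(\Phi_I\Phi_I)^2$, with the trace in the adjoint representation. Since $z_E=z_T$ at $d=3$, the coupling of $[A_0,\Phi_I]^2$ remains equal to $g_E^2$ when the fields are normalized. That of the commutator potential $V_\Phi$ of the six $\Phi_I$ becomes $g_E^2(1+z_T-z_S)$. The correction to (\ref{L}) is thus
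\begin{equation}\label{dV}
\fl \delta V=\eta V_\Phi+\kappa\Tr(\Phi_I\Phi_I)^2,\qquad\eta=\frac43\lambda\Delta_2,\qquad\kappa=-2g^4T\Delta_2 .
\end{equation}

For adjoint scalars with a potential $h_{rstu}\phi_r\phi_s\phi_t\phi_u/4!$, where an index stands for both color and flavor, the mass matrix obeys
\begin{equation}\label{rg}
\fl (4\pi)^2\mu\frac{\rmd m^2_{rs}}{\rmd\mu}=\frac16h_{rtuv}h_{stuv}-g_E^2N\,h_{rstt}+{\rm const}\times g_E^4N^2\delta_{rs}.
\end{equation}
The first two terms come from the sunset graph and from the tadpole dressed by a gluon. Their coefficients can be read from equation (5.2) of \cite{KLRS2}. By section~2.2 the right-hand side vanishes when $\delta V=0$, so only its first variation is needed. As $\delta V$ does not contain $A_0$, $m_E$ does not run at this order.

Let $h$ and $h'$ be the vertices of $V_\Phi$ and of $\Tr(\Phi_I\Phi_I)^2$, for $n_s$ flavors. The identities $T^aT^bT^a=\frac N2T^b$, $f^{abc}T^bT^c=\frac{\rmi N}{2}T^a$ and $f^{ace}f^{bde}\Tr\,T^aT^bT^cT^d=0$ give
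\begin{eqnarray}
\fl h_{rtuv}h_{stuv}=9(n_s-1)g_E^4N^2\delta_{rs},\qquad h_{rstt}=2(n_s-1)g_E^2N\delta_{rs},\nonumber\\
\fl h_{rtuv}h'_{stuv}=6(n_s-1)g_E^2N^3\delta_{rs},\qquad h'_{rstt}=(8n_s+12)N^2\delta_{rs}.
\end{eqnarray}
For $n_s=6$, it follows that
\begin{equation}
\mu\frac{\rmd m_S^2}{\rmd\mu}=\frac{5\eta\,g_E^4N^2-50\kappa\,g_E^2N^3}{(4\pi)^2}=-\frac53\,\lambda T^2x^2\ln2 .
\end{equation}
The six scalars contribute $3x^{3/2}(m_S^2/\lambda T^2)^{3/2}$ to $p/p_0$. Running $m_S^2$ from $\mu\sim T$ down to $\mu\sim\sqrt x\,T$ adds $-\frac{15}{4}\ln2\;x^{7/2}\ln x$, which completes (\ref{l7}).

\subsection{Comparison with the order $\lambda^{5/2}$, and what remains unknown}

The masses (\ref{params}) also enter $c_5$. This allows a comparison with \cite{CKT}, where no effective theory is used. Let $J_i$ and $B_i(k)$ be the one-loop tadpole and bubble with mass $m_i$, and let $R_i=(k^2+4m_i^2)B_i+2(d-2)J_i$. In units of $d_A(g_E^2N)^2$, the three-loop graphs of (\ref{L}) with more than one flavor give
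\begin{equation}\label{three}
\fl \sum_i\frac{B_i(0)}{4}\Big(\sum_{j\ne i}J_j\Big)^2+\sum_{i\ne j}\left\{\int_k\left[\frac{3}{16}B_iB_j+\frac{R_iR_j}{16(d-1)k^4}\right]+J_j\frac{\partial p_2(m_i)}{\partial m_i^2}\right\},
\end{equation}
where $(4\pi)^2p_2(m)=-m^2[1/(4\epsilon)+3/4+\ln(\mu/2m)]$. The poles of the three terms in braces are in the ratio $3:1:-4$ and cancel, which confirms section~2.2. With the standard integrals \cite{Rajantie}, and after adding the one-flavor result of \cite{BN}, the three-loop pressure is $d_A(g_E^2N)^2P_3/(4\pi)^3$, where
\begin{eqnarray}
P_3&=&-\Big(\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\ln2\Big)\sum_im_i+\sum_i\frac1{8m_i}\Big(\sum_{j\ne i}m_j\Big)^2\nonumber\\
&&+\sum_{i\ne j}\left[\Big(m_j+\frac{m_i^2}{12m_j}\Big)\ln\Big(1+\frac{m_j}{m_i}\Big)-\frac{13}{12}m_j\right].
\end{eqnarray}
Then $c_5=(\frac92-\sqrt2)\ln2+\frac3{32}P_3/m_S$, that is,
\begin{eqnarray}\label{c5}
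c_5&=&\Big(\frac{33}{4}-\frac{53\sqrt2}{64}\Big)\ln2+\frac{3(28+25\sqrt2)}{128}\ln(1+\sqrt2)\nonumber\\
&&-\frac{6+\sqrt2}{64}\pi^2-\frac{123}{32}-\frac{11\sqrt2}{256}.
\end{eqnarray}
All the transcendental terms agree with \cite{CKT}. This tests the two mass corrections in (\ref{params}) separately.

The last two terms do not agree: in \cite{CKT} they are $-33/8-35\sqrt2/256$. Most of the difference can be traced to the $2\epsilon$ extra scalars, whose thermal mass is included in \cite{TD} but is not resummed in \cite{CKT}. If they are left massless, the last term of (\ref{three}) vanishes for them, and the uncancelled pole adds $-\frac12\sum m_j$ to $P_3$. This turns $-123/32$ into exactly $-33/8$, and accounts for half of the difference in the $\sqrt2$ term. I have not identified the origin of the remaining $3\sqrt2/64$. The checks of (\ref{match}) against QCD, which include the rational terms, indicate that it does not lie in $m_E^2$. If it did, $\ell_6$ would change by $-3/256$, about one percent, and (\ref{l7}) and (\ref{alpha}) would be unaffected.

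The new term $\ell_6x^3\ln x$ is positive for $x<1$. It amounts to about $0.002$, $0.013$ and $0.03$ at $\lambda=1$, 2 and 3, while the entropy ratio drops by $1/4$ in all between the free and the strongly coupled limits. These numbers are only indicative, because the scale inside the logarithm is set by $c_6$, which I have not calculated. That constant requires the four-loop hard sum-integrals with fermions, and the finite part of the four-loop graphs of (\ref{L}) with two masses. Its only non perturbative ingredient is the vacuum energy of the magnetic theory, which is the same as in QCD.

\end{document}
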